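\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\n}{\mathfrak n}
\newcommand{\dd}{\mathrm d}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
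\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The Lefschetz theorem in flat cohomology]{The Lefschetz theorem in flat cohomology via the truncated exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Lefschetz theorem of Cotner and Zavyalov for the fppf cohomology of finite commutative group schemes. A computation with the truncated exponential series reduces $\mu_p$ to $\alpha_p$ and takes the place of crystalline and prismatic cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Lefschetz theorems compare the cohomology of a projective scheme with that of a sufficiently positive subscheme. For \'etale cohomology they go back to \cite[Exp.~XIV]{SGA4}. Cotner and Zavyalov proved one for flat cohomology, allowing both non-reduced coefficients and local complete intersection singularities. The purpose of this paper is to give a short proof of their result.

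\begin{thm}\label{thm:intro-main}(\cite[Th.~1.1.1]{CZ}; see Theorem~\ref{thm:main})
Let $X\subset Y$ be a closed immersion of projective syntomic schemes over a field $k$, with $Y$ of pure dimension $N\geq d+1$. Assume that one of the following holds:
\begin{enumerate}
\item $X$ is a $d$-dimensional global complete intersection in $Y=\PP^N_k$;
\item $X$ is a strongly ample Cartier divisor on $Y$ (Definition~\ref{defn:hodge}).
\end{enumerate}
Then every finite commutative $k$-group scheme $G$ satisfies
\[
\cone\big(\RG_\fppf(Y,G)\to \RG_\fppf(X,G)\big)\in D^{\geq d}(\Z).
\]
\end{thm}

Strong ampleness imposes a condition on each exterior power $\wedge^sL$ of the cotangent complex. Our proof uses only $s=0$ and $s=1$, and these two conditions always hold for divisors of large degree. This gives the following corollary, which \cite[Rmk.~2.3.6]{CZ} provides when $Y$ has isolated singularities or is a suitable complete intersection in a smooth variety.

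\begin{cor}\label{cor:intro-large}
Let $\cL$ be an ample line bundle on a projective syntomic $k$-scheme $Y$ of pure dimension $d+1$. There is an $n_0$ such that the conclusion of Theorem~\ref{thm:intro-main} holds for every effective Cartier divisor $X\in|\cL^n|$ with $n\geq n_0$.
\end{cor}

As in \cite{CZ}, d\'evissage leaves four groups to consider: $\Z/\ell$ for $\ell$ invertible in $k$, and $\Z/p$, $\alpha_p$, $\mu_p$ in characteristic $p$. Standard arguments handle the first three, so the problem is to treat $\mu_p$ on a singular scheme. We do so by means of the following comparison.

\begin{thm}\label{thm:intro-comparison}(Theorem~\ref{thm:comparison})
Let $P$ be a smooth scheme of finite type over a field of characteristic $p>0$, put $\cO=\cO_P$ and $\Omega=\Omega^1_{P/\Fp}$, and let $J$ be the ideal of a closed syntomic subscheme $Z\subset P$. The complexes of \'etale sheaves
\begin{gather*}
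\cO/J\xrightarrow{x\mapsto x^p}\cO/J^2\xrightarrow{\ \dd\ }\Omega/J\Omega,\\
(\cO/J)^\times\xrightarrow{x\mapsto x^p}(\cO/J^2)^\times\xrightarrow{\dlog}\Omega/J\Omega
\end{gather*}
are quasi-isomorphic, naturally in $Z$.
\end{thm}

Both complexes contain $J/J^2\to\Omega/J\Omega$, a shift of the cotangent complex of $Z$. The two quotients compute the flat cohomology of $\alpha_p$ and of $\mu_p$. So a Lefschetz theorem for $\alpha_p$ and for the cotangent complex yields one for $\mu_p$. We prove Theorem~\ref{thm:intro-comparison} from scratch, using the polynomial $\sum_{i<p}T^i/i!$, the Koszul relations of a regular sequence, $p$-bases, and Hensel's lemma.
\smallskip

The proof in \cite{CZ} reaches $\mu_p$ through the syntomic complexes $\Z_p(i)$ of \cite{BMS}. It relies on the Nygaard filtration and the prismatic comparison theorems of \cite{BL}, and on the Lefschetz theorems for derived de Rham and crystalline cohomology of \cite{ABM}. It then needs descent along $\overline k/k$ to pass from perfect to arbitrary fields. We use none of these cohomology theories, and our argument for $\mu_p$ applies directly over any field of characteristic $p$. On the other hand, the method of \cite{CZ} also gives a Lefschetz theorem for all the twists $\Z_p(i)$, a separate result that we do not reprove.

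\begin{rmk}
For smooth schemes, the description of $\mu_p$-cohomology by differential forms is classical \cite{Cartier,AM}. Bragg and Olsson \cite{BO} extend it to all $\Fp$-algebras as a ``derived Hoobler sequence'', from which one could also deduce the case of $\mu_p$, again using only $s\leq 1$. That sequence is built from non-abelian derived functors. It rests on the theorem, credited in \cite{BO} to Bhatt--Lurie and to Scholze, that $\mu_p$-cohomology is left Kan extended from polynomial algebras. Theorem~\ref{thm:intro-comparison} makes this input unnecessary as well.
\end{rmk}

\begin{rmk}\label{rmk:MM}
The closest precedent for Theorem~\ref{thm:intro-comparison} known to us is \cite[\S 9.11]{MM}, where Madapusi and Mondal relate $\mu_p$, $\alpha_p$ and the cotangent complex in the course of their work on prismatic $F$-gauges. In particular, an isomorphism $(1+J^2)/(1+\varphi(J))\simeq J^2/\varphi(J)$ is recorded in \cite[Rmk.~9.11.5]{MM} for suitable semiperfect rings $S=S^\flat/J$, with $\varphi$ the Frobenius. So the idea that the additive and multiplicative groups agree on the square of the ideal is not new. Our contribution is to carry out the comparison by hand on the \'etale site of a smooth ambient scheme, with no semiperfect covers or quasisyntomic descent, and to derive Theorem~\ref{thm:intro-main} from it.
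\end{rmk}

\subsection{Terminology}\label{section:terminology}

A scheme over a field $k$ is \emph{syntomic} if it is of finite type and a local complete intersection. If such a scheme $Z$ is closed in a smooth $k$-scheme $P$, then its ideal $J$ is generated by a regular sequence near each point of $Z$, and
\begin{equation}\label{eqn:cotangent}
L_{Z/k}\simeq\big[J/J^2\xrightarrow{\dd}\Omega^1_{P/k}|_Z\big]\qquad\text{(in degrees $-1,0$)},
\end{equation}
compatibly with inclusions of subschemes of $P$ \cite[Ch.~III, Cor.~3.2.7]{Illusie}. In characteristic $p$, we write $F$ for any map induced by $x\mapsto x^p$, and $J^{[p]}$ for the ideal generated by the $p$-th powers of the elements of $J$.
\smallskip

Suppose that closed immersions $X\subset Y\subset P$ are given. For a commutative $k$-group scheme $G$, and for a map $\cF=(\cF_Y\to\cF_X)$ of bounded complexes of abelian sheaves on $P_\et$, we put
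\begin{align*}
C(G)&=\cone\big(\RG_\fppf(Y,G)\to\RG_\fppf(X,G)\big),\\
C(\cF)&=\cone\big(\RG_\et(P,\cF_Y)\to\RG_\et(P,\cF_X)\big).
\end{align*}
Both constructions take short exact sequences to distinguished triangles. Sheaves on a closed subscheme are regarded as sheaves on $P$. We use freely that \'etale cohomology agrees with Zariski cohomology for quasi-coherent sheaves, and with fppf cohomology for smooth commutative group schemes \cite[Th.~11.7]{Brauer}.

\section{Coherent hypotheses and two local computations}

This section collects the preliminaries. We first isolate the hypothesis on coherent cohomology that the proof needs. We then prove the two lemmas of commutative algebra behind Theorem~\ref{thm:intro-comparison}.

\subsection{Weak Hodge $d$-equivalences}

Here $k$ is an arbitrary field.

\begin{defn}\label{defn:hodge}
For a closed immersion $X\subset Y$ of syntomic $k$-schemes, consider the condition
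\[
\cone\big(\RG(Y,\wedge^sL_{Y/k})\to\RG(X,\wedge^sL_{X/k})\big)\in D^{\geq d-s}(k).
\]
The immersion is a \emph{Hodge $d$-equivalence} \cite[Def.~5.1]{ABM} if this holds for all $s\geq0$. We call it a \emph{weak Hodge $d$-equivalence} if this holds for $s=0,1$. When $Y$ is projective of pure dimension $N$, an effective Cartier divisor is \emph{strongly ample} \cite[Def.~2.3.5]{CZ} if its complement is affine and its inclusion is a Hodge $(N-1)$-equivalence.
\end{defn}

The next lemma is the easy range $s\leq1$ of the computations in \cite[\S5]{ABM}.

\begin{lemma}\label{lemma:koszul}
Let $Y$ be a projective syntomic $k$-scheme of pure dimension $N$, let $\cL$ be a line bundle on $Y$, and let $n_0\geq1$ be such that
\begin{equation}\label{eqn:vanishing}
\RG(Y,\cL^{-n})\in D^{\geq N}\quad\text{and}\quad\RG(Y,L_{Y/k}\otimes\cL^{-n})\in D^{\geq N-1}\quad\text{for all }n\geq n_0.
\end{equation}
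Let $X\subset Y$ be cut out by $c\geq 1$ sections of $\cL^{n_1},\dots,\cL^{n_c}$, with all $n_i\geq n_0$, that form a regular sequence at each point of $X$. Then $X\subset Y$ is a weak Hodge $d$-equivalence for $d=N-c$.
\end{lemma}

\begin{proof}
The Koszul complex resolves the ideal $\cI$ of $X$ by sums of line bundles $\cL^{-n}$ with $n\geq n_0$, placed in degrees $1-c,\dots,0$. Hence
\[
\RG(Y,\cI\otimes\cL^{-n})\in D^{\geq d+1}\ \text{ for all }n\geq0,\qquad\RG(Y,\cI\otimes^LL_{Y/k})\in D^{\geq d}.
\]
The first bound with $n=0$ is the condition for $s=0$. Together with \eqref{eqn:vanishing}, the first bound also shows that the cohomology of $\cI/\cI^2=\bigoplus_i\cL^{-n_i}|_X$ lies in $D^{\geq d}$. The two maps
\[
L_{Y/k}\to L_{Y/k}\otimes^L\cO_X\to L_{X/k}
\]
have cones $\cI\otimes^LL_{Y/k}[1]$ and $\cI/\cI^2[1]$. Both cones have cohomology in $D^{\geq d-1}$, which gives the condition for $s=1$.
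\end{proof}

\begin{example}\label{example:vanishing}
For $Y=\PP^N_k$ and $\cL=\cO(1)$, condition \eqref{eqn:vanishing} holds with $n_0=1$. Indeed, $\cO(-n)$ has no cohomology below degree $N$ when $n\geq1$, and the Euler sequence $0\to\Omega^1(-n)\to\cO(-n-1)^{N+1}\to\cO(-n)\to0$ gives the same for $\Omega^1(-n)$.

For any $Y$ as in the lemma and any ample $\cL$, condition \eqref{eqn:vanishing} holds for some $n_0$. Indeed, $Y$ is Cohen--Macaulay of pure dimension $N$, so each vector bundle $\mathcal E$ has $\RG(Y,\mathcal E\otimes\cL^{-n})\in D^{\geq N}$ for $n\gg0$ \cite[Ch.~III, Th.~7.6(b)]{Hartshorne}. Apply this to $\cO_Y$ and to the two terms of \eqref{eqn:cotangent}.
\end{example}

\subsection{The truncated exponential}

Fix a prime $p$ and put
\[
E(T)=\sum_{i=0}^{p-1}\frac{T^i}{i!}\in\Fp[T].
\]

\begin{lemma}\label{lemma:exp}
Let $R$ be an $\Fp$-algebra and let $J\subset R$ be generated by a regular sequence $f_1,\dots,f_r$. Put $B=R/J^{[p]}$ and $K=J/J^{[p]}$. There is a unique group homomorphism
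\[
\exp\colon K^2\to1+K^2
\]
such that $\exp(xy)=E(xy)$ for all $x,y\in K$. It is bijective, and $\dlog\exp(z)=\dd z$ in $\Omega^1_{B/\Fp}$ for all $z\in K^2$.
\end{lemma}

\begin{proof}
Uniqueness holds because the products $xy$ generate $K^2$ as a group. For existence, note that $E(S+T)\equiv E(S)E(T)$ modulo $(S,T)^p$. Every $y\in K$ has $y^p=0$, so
\begin{equation}\label{eqn:additive}
E(a+b)=E(a)E(b)\qquad\text{if $a,b\in yB$ for some $y\in K$.}
\end{equation}
We therefore have a homomorphism
\[
J^{\oplus r}\to1+K^2,\qquad(x_1,\dots,x_r)\mapsto\prod_iE(f_ix_i).
\]
We claim that it factors through the surjection $J^{\oplus r}\to K^2$ given by $(x_i)\mapsto\sum f_ix_i$. If $(x_i)$ is in the kernel of this surjection, then $\sum f_ix_i=\sum a_if_i^p$ for some $a_i\in R$. Thus $(x_i-a_if_i^{p-1})$ is a relation among the $f_i$, and by regularity it is a combination of Koszul relations. So the kernel is generated as a group by the elements
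\[
af_i^{p-1}e_i\qquad\text{and}\qquad a(f_je_i-f_ie_j)\qquad(a\in R,\ i\neq j),
\]
where $e_i$ is the standard basis of $R^{\oplus r}$. Their images are $E(af_i^p)=1$ and $E(af_if_j)E(-af_if_j)=1$. This proves the claim and defines $\exp$. For $x=\sum a_if_i$ and $y\in K$, equation \eqref{eqn:additive} gives $\exp(xy)=\prod_iE(f_ia_iy)=E(xy)$, as required.

For $n\geq2$, the group $K^n$ is generated by the products $xy$ with $x\in K$ and $y\in K^{n-1}$. Hence $\exp$ maps $K^n$ into $1+K^n$ and induces the isomorphism $z\mapsto1+z$ from $K^n/K^{n+1}$ to $(1+K^n)/(1+K^{n+1})$. Since $K$ is nilpotent, $\exp$ is bijective.

It suffices to check the last formula for $z=xy$. In that case
\[
z^{p-1}\dd z=x^py^{p-1}\dd y+y^px^{p-1}\dd x=0.
\]
As $E'-E$ is a multiple of $T^{p-1}$, we get $\dd E(z)=E(z)\,\dd z$.
\end{proof}

\subsection{Logarithmic forms}

Let $A\to B$ be a map of $\Fp$-algebras, and let $B$ act on $\Omega^1_{B/A}/\dd B$ through Frobenius. The map $b\mapsto b^{p-1}\dd b$ to this module is an $A$-derivation. Indeed, the Leibniz rule is immediate, and the failure of additivity is the differential of the integral polynomial $((a+b)^p-a^p-b^p)/p$. We obtain the inverse Cartier operator
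\[
\gamma\colon\Omega^1_{B/A}\to\Omega^1_{B/A}/\dd B,\qquad\gamma(a\,\dd b)=a^pb^{p-1}\dd b,
\]
which is functorial in $A\to B$. Writing $1$ for the projection, we read off that
\begin{equation}\label{eqn:gamma}
(1-\gamma)(\dlog u)=0\ \text{ for }u\in B^\times,\qquad\gamma(x\omega)=0\ \text{ if }x^p=0.
\end{equation}

The following is a form of Cartier's characterization of logarithmic differentials \cite{Cartier}; compare \cite[\S2]{AM}. It is classical, but Lemma~\ref{lemma:exp} gives a quick proof.

\begin{lemma}\label{lemma:cartier}
Let $B=A[t_\lambda]_{\lambda}/(t_\lambda^p-a_\lambda)_\lambda$ for a possibly infinite family of elements $a_\lambda$ of an $\Fp$-algebra $A$, and suppose that $B$ is a strictly henselian local ring. Then the kernel of $\dd\colon B\to\Omega^1_{B/A}$ is $A$, and
\[
1-\gamma\colon\Omega^1_{B/A}/\dlog B^\times\to\Omega^1_{B/A}/\dd B
\]
is an isomorphism.
\end{lemma}

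\begin{proof}
The monomials in the $t_\lambda$ with all exponents less than $p$ form an $A$-basis of $B$, and the $\dd t_\lambda$ form a $B$-basis of $\Omega^1_{B/A}$. Differentiating monomials gives $\ker\dd=A$.

For $a,b\in B$, the polynomial $T-b^{p-1}T^p-a$ has derivative $1$. It therefore has a simple root in the separably closed residue field, and hence a root $u\in B$. Then $(1-\gamma)(u\,\dd b)=a\,\dd b$, which proves surjectivity.

For injectivity, suppose that $(1-\gamma)\omega=0$. We must find a unit in
\[
H=\{b\in B:\dd b=b\omega\}.
\]
Since $B$ is local, it is enough to show that $H$ generates the unit ideal of $B$. As $H$ is the kernel of an $A$-linear map, this can be checked after a faithfully flat base change $A\to A'$. We take $A'=B$, so that each $a_\lambda$ acquires a $p$-th root. Translating the variables gives
\[
B'\coloneqq B\otimes_AA'=A'[s_\lambda]_\lambda/(s_\lambda^p)_\lambda,
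\]
and it suffices to show that the image of $\omega$ in $\Omega'=\Omega^1_{B'/A'}$ lies in $\dlog B'^\times$.

Let $\n\subset B'$ be the ideal generated by the $s_\lambda$, and write $\omega\equiv\sum c_\lambda\dd s_\lambda$ modulo $\n\Omega'$ with $c_\lambda\in A'$. After subtracting $\dlog(1+\sum c_\lambda s_\lambda)$, we may assume that $\omega\in\n\Omega'$. Then $\gamma\omega=0$ by \eqref{eqn:gamma}, so $\omega=\dd z$ for some $z\in B'$ with no constant term. Since $\dd z\in\n\Omega'$, the element $z$ has no linear terms either. It involves only finitely many variables $s_1,\dots,s_r$. Lemma~\ref{lemma:exp} for $R=A'[s_1,\dots,s_r]$ and $J=(s_1,\dots,s_r)$ now gives $\omega=\dlog\exp(z)$.
\end{proof}

\section{The Lefschetz theorem}

\subsection{Coefficients of order $p$}

Throughout this subsection, $k$ is any field of characteristic $p>0$ and $P$ is a smooth $k$-scheme of finite type. We work on $P_\et$ and write $\cO=\cO_P$ and $\Omega=\Omega^1_{P/\Fp}$. Taking differentials over $\Fp$ is what allows $k$ to be imperfect.

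To a closed syntomic subscheme $Z\subset P$ with ideal $J$ we attach two complexes in degrees $0,1,2$:
\begin{align*}
\cA_Z&=\big[\cO/J\xrightarrow{F}\cO/J^2\xrightarrow{\dd}\Omega/J\Omega\big],\\
\cM_Z&=\big[(\cO/J)^\times\xrightarrow{F}(\cO/J^2)^\times\xrightarrow{\dlog}\Omega/J\Omega\big].
\end{align*}
The maps $F$ are well defined because $J^{[p]}\subset J^2$.

\begin{thm}\label{thm:comparison}
The complexes $\cA_Z$ and $\cM_Z$ are connected by a chain of quasi-isomorphisms that commutes with restriction to closed syntomic subschemes of $Z$.
\end{thm}

\begin{proof}
Put $A=\cO/J$, $B=\cO/J^{[p]}$ and $K=J/J^{[p]}$, and regard $B$ as an $A$-algebra through $F$. Since $\dd$ kills $p$-th powers,
\[
\Omega_B\coloneqq\Omega^1_{B/A}=\Omega^1_{B/\Fp}=\Omega/J^{[p]}\Omega.
\]
All these sheaves vanish outside $Z$.
\smallskip

\emph{Step 1. Lemma~\ref{lemma:cartier} applies to the stalks of $A\to B$ at points of $Z$.} A stalk $R$ of $\cO$ is strictly henselian, and it is a filtered colimit of \'etale algebras over a polynomial ring $R_0=k[x_1,\dots,x_m]$. Let $(t_\lambda)$ consist of the $x_i$ together with a $p$-basis of $k$ over $k^p$. The monomials in the $t_\lambda$ with exponents less than $p$ are a basis of $R_0$ over $R_0^p$. In other words, $F\colon R_0\to R_0$ identifies its target with the algebra $R_0[T_\lambda]/(T_\lambda^p-t_\lambda)$ over its source. The same holds for $R$, because Frobenius commutes with \'etale base change. Tensoring with $R/J$ gives the required presentation of the stalk of $B$. That stalk is a nonzero quotient of $R$, so it is strictly henselian.

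In particular, $F$ identifies $A$ with the kernel of $\dd\colon B\to\Omega_B$. A section $a$ of $A$ is a unit exactly when $F(a)$ is, so $F$ also identifies $A^\times$ with the kernel of $\dlog\colon B^\times\to\Omega_B$.
\smallskip

\emph{Step 2. Rewriting the complexes.} Let $\delta\colon V\to W$ be a map of abelian sheaves that carries a subsheaf $V'$ into a subsheaf $W'$. Consider the complex
\[
\ker\delta\oplus V'\xrightarrow{(a,v')\mapsto(a-v',\,\delta v')}V\oplus W'\xrightarrow{(v,w')\mapsto\delta v+w'}W.
\]
The evident projections map it onto each of the complexes
\[
[\ker\delta\to V/V'\to W/W']\qquad\text{and}\qquad[V'\to W'\to\coker\delta].
\]
The kernels, $[V'\to V'\oplus W'\to W']$ and $[\ker\delta\to V\to\delta V]$, are acyclic. So both projections are quasi-isomorphisms.

Apply this to $\dd\colon B\to\Omega_B$ with $V'=K^2$, and to $\dlog\colon B^\times\to\Omega_B$ with $V'=1+K^2$, taking $W'=K\Omega_B$ both times. By Step~1, the complex $[\ker\delta\to V/V'\to W/W']$ is $\cA_Z$ in the first case and $\cM_Z$ in the second. Hence $\cA_Z$ is quasi-isomorphic to the top row, and $\cM_Z$ to the bottom row, of the diagram
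\[
\begin{tikzcd}[column sep=large]
K^2\arrow[r,"\dd"]\arrow[d,"\exp"']&K\Omega_B\arrow[r]\arrow[d,equal]&\Omega_B/\dd B\\
1+K^2\arrow[r,"\dlog"]&K\Omega_B\arrow[r]&\Omega_B/\dlog B^\times.\arrow[u,"1-\gamma"']
\end{tikzcd}
\]

\emph{Step 3. The rows are isomorphic.} The maps of Lemma~\ref{lemma:exp} glue by their uniqueness. They give the left vertical isomorphism and make the left square commute. The right vertical map is an isomorphism by Lemma~\ref{lemma:cartier}. The right square commutes because $\gamma$ kills $K\Omega_B$, by \eqref{eqn:gamma}.

Finally, every map above is compatible with enlarging $J$. For $\exp$, this follows from the formula $\exp(xy)=E(xy)$ that characterizes it.
\end{proof}

\begin{cor}\label{cor:p-part}
Let $X\subset Y$ be closed syntomic subschemes of $P$ whose inclusion is a weak Hodge $d$-equivalence. Then $C(G)\in D^{\geq d}(\Z)$ for $G=\Z/p$, $\alpha_p$ and $\mu_p$.
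\end{cor}

\begin{proof}
These groups are the kernels of the fppf surjections $F-1$ and $F$ on $\Ga$, and $F$ on $\Gm$. So for $Z=X,Y$ their flat cohomology is the \'etale cohomology of the complexes
\[
[\cO_Z\xrightarrow{F-1}\cO_Z],\qquad[\cO_Z\xrightarrow{F}\cO_Z],\qquad[\cO_Z^\times\xrightarrow{F}\cO_Z^\times]
\]
in degrees $0,1$. Thus $C(\Z/p)$ and $C(\alpha_p)$ are fibers of endomorphisms of $C(\cO_Y\to\cO_X)$. The latter lies in $D^{\geq d}$ by hypothesis, so they do too.

Let $L_Z=[J/J^2\xrightarrow{\dd}\Omega/J\Omega]$, in degrees $-1,0$. Smoothness of $P$ gives a locally split exact sequence $0\to\Omega^1_{k/\Fp}\otimes_k\cO\to\Omega\to\Omega^1_{P/k}\to0$. With the model \eqref{eqn:cotangent} for $L_{Z/k}$, we get an exact sequence of complexes
\[
0\to\Omega^1_{k/\Fp}\otimes_k\cO_Z\to L_Z\to L_{Z/k}\to0.
\]
Its first term is a direct sum of copies of $\cO_Z$, so the hypothesis gives $C(L)\in D^{\geq d-1}$. Equivalently, $C(L)[-2]\in D^{\geq d+1}$.

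Reduction modulo $J$ in degree $1$ gives exact sequences of complexes
\begin{gather*}
0\to L_Z[-2]\to\cA_Z\to[\cO_Z\xrightarrow{F}\cO_Z]\to0,\\
0\to L_Z[-2]\to\cM_Z\to[\cO_Z^\times\xrightarrow{F}\cO_Z^\times]\to0,
\end{gather*}
natural in $Z$. In the second one, $J/J^2$ is embedded by $x\mapsto1+x$, and we use that $\dlog(1+x)\equiv\dd x$ modulo $J\Omega$. We obtain distinguished triangles
\[
C(L)[-2]\to C(\cA)\to C(\alpha_p),\qquad C(L)[-2]\to C(\cM)\to C(\mu_p).
\]
The first shows that $C(\cA)\in D^{\geq d}$. By Theorem~\ref{thm:comparison} we have $C(\cM)\simeq C(\cA)$, and the second triangle then shows that $C(\mu_p)\in D^{\geq d}$.
\end{proof}

\subsection{Coefficients of order $\ell$}

Now let $\ell$ be a prime invertible in the field $k$, and put $\Lambda=\Z/\ell$. This case is well known, and it is usually phrased through perverse sheaves \cite[Cor.~1.4]{Illusie-perverse}. For completeness we give the standard deduction from Artin's vanishing theorem and Poincar\'e duality.

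Suppose that $k$ is separably closed. Say that a bounded constructible complex $\cF$ of $\Lambda$-modules on a finite type $k$-scheme has \emph{level $\leq n$} if $\dim\Supp\mathcal H^q(\cF)\leq n-q$ for all $q$, where $\dim\varnothing=-\infty$. Artin's theorem states that $\rR f_*$ preserves this condition when $f$ is affine (\cite[Exp.~XIV, Th.~3.1]{SGA4}, \cite[Th.~4.1.1]{BBD}). By the Mayer--Vietoris spectral sequence, it follows that:
\begin{itemize}
\item[$(*)$] if $f\colon W\to V$ is separated and $W$ is a union of $c$ open subschemes affine over $V$, then $\rR f_*$ takes level $\leq n$ to level $\leq n+c-1$.
\end{itemize}

\begin{lemma}\label{lemma:l-part}
Let $Y$ be a projective syntomic scheme of pure dimension $N$ over any field $k$ in which $\ell$ is invertible. If $X\subset Y$ is a closed subscheme whose complement is a union of $c$ affine opens, then $C(\Z/\ell)\in D^{\geq N-c}(\Z)$.
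\end{lemma}

\begin{proof}
We may use \'etale cohomology, and by the Hochschild--Serre spectral sequence we may assume that $k$ is separably closed. Put $U=Y\smallsetminus X$. Then $C(\Lambda)\simeq\RG_c(U,\Lambda)[1]$, so we must show that $\rH^q_c(U,\Lambda)=0$ for $q\leq N-c$.

Embed $Y$ in $\PP^m_k$, and put $V=\PP^m_k\smallsetminus X$ and $r=m-N$. Let $i\colon U\to V$ be the closed immersion and $j$ the complementary open immersion. Near each of its points, $U$ is cut out in $V$ by $r$ equations, so its complement is a union of $r$ principal opens. The sheaf $\Lambda$ has level $\leq m$, so $(*)$ shows that $\rR j_*\Lambda$ has level $\leq m+r-1$ near $U$. By the triangle
\[
i_*\rR i^!\Lambda\to\Lambda\to\rR j_*\Lambda,
\]
the complex $\rR i^!\Lambda$ has level $\leq m+r$. Applying $(*)$ to $U\to\Spec k$, we find that $\rH^n(U,\rR i^!\Lambda)=0$ for $n\geq m+r+c$.

Since $V$ is smooth of dimension $m$, Poincar\'e duality \cite[Exp.~XVIII, \S3.2]{SGA4} identifies the dual of $\rH^q_c(U,\Lambda)$ with $\rH^{2m-q}(U,\rR i^!\Lambda)(m)$. This group vanishes for $q\leq m-r-c=N-c$.
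\end{proof}

\subsection{General coefficients}

It remains to put the four cases together. We begin by recalling the usual d\'evissage, in a form that needs only separable extensions.

\begin{lemma}\label{lemma:devissage}
Let $G$ be a finite commutative group scheme over a field $k$ of characteristic $p\geq0$. Over some finite Galois extension of $k$, the group $G$ has a finite filtration in which each quotient is $\Z/\ell$ for a prime $\ell\neq p$ or, if $p>0$, one of $\Z/p$, $\mu_p$, $\alpha_p$.
\end{lemma}

\begin{proof}
Such a filtration over a separable closure descends to a finite Galois extension. So we may assume that $k$ is separably closed and that $G$ is simple. If $G$ or its Cartier dual $G^\vee$ is \'etale, then that group is constant of prime order, and $G$ is on the list. Otherwise $p>0$ and $\Hom(G,\Ga)=\Lie G^\vee\neq0$, so $G$ embeds in $\Ga$. Since $G$ is not \'etale, its Frobenius kernel $G\cap\alpha_p$ is nonzero. Both $G$ and $\alpha_p$ are simple, so $G=\alpha_p$.
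\end{proof}

\begin{thm}\label{thm:main}
Let $X\subset Y$ be a closed immersion of projective syntomic schemes over a field $k$, with $Y$ of pure dimension $N\geq d+1$. Suppose that it is a weak Hodge $d$-equivalence and that $Y\smallsetminus X$ is a union of at most $N-d$ affine opens. Then $C(G)\in D^{\geq d}(\Z)$ for every finite commutative $k$-group scheme $G$.
\end{thm}

\begin{proof}
The hypotheses are preserved by a finite Galois extension $k'/k$. Moreover, $C(G)\simeq\RG(\Gal(k'/k),C(G_{k'}))$ by Galois descent, and group cohomology preserves $D^{\geq d}$. We may therefore assume that $G$ has a filtration as in Lemma~\ref{lemma:devissage}. Since $D^{\geq d}$ is closed under extensions, we may assume that $G$ is one of the listed quotients. Lemma~\ref{lemma:l-part} treats $\Z/\ell$. Corollary~\ref{cor:p-part}, with $P$ a projective space containing $Y$, treats the other three.
\end{proof}

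\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
We check the hypotheses of Theorem~\ref{thm:main}. In case (1), the non-vanishing loci of the $N-d$ equations of $X$ are affine and cover $Y\smallsetminus X$. The inclusion is a weak Hodge $d$-equivalence by Lemma~\ref{lemma:koszul} and Example~\ref{example:vanishing}. In case (2), both hypotheses follow from Definition~\ref{defn:hodge}, because $N-1\geq d$.
\end{proof}

Theorem~\ref{thm:main} likewise contains the variant \cite[Th.~3.3.5]{CZ}, in which the divisor has affine complement and its inclusion is only assumed to be a Hodge $d$-equivalence.

\begin{proof}[Proof of Corollary~\ref{cor:intro-large}]
Choose $n_0$ as in Example~\ref{example:vanishing}. An effective Cartier divisor $X\in|\cL^n|$ with $n\geq n_0$ is syntomic and has affine complement. Its inclusion is a weak Hodge $d$-equivalence by Lemma~\ref{lemma:koszul}, so Theorem~\ref{thm:main} applies.
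\end{proof}

\end{document}
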